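\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Equiv}{\textsc{Equiv}}
\newcommand{\NonEquiv}{\textsc{NonEquiv}}
\newcommand{\Twirled}{\textsc{Twirled}}
\newcommand{\NoSym}{\textsc{NoSym}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Ons}{O_{\mathrm{ns}}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\PG}{\mathcal P_G}
\newcommand{\E}{\mathbb E}
\newcommand{\ty}{\tilde y}

\begin{document}

\title{Invariance can save exponentially many training images in Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations on eight qubits indicate that quantum neural networks invariant under the dihedral group $D_4$ overfit less, and resist shortcuts better, than non-invariant networks with the same circuit structure. Since $D_4$ has eight elements, one expects invariance to save about a factor of eight in training data. We prove that the saving can be exponential. We repeat the layer of those four models on $n$ qubits and give a $D_4$-invariant task that all four can solve. The two invariant models have zero generalization gap for all angles and reach perfect test accuracy from two images. The two non-invariant models can fit $\Omega(2^{n/4}/n)$ images perfectly, while every minimizer of their training loss has test accuracy $1/2+o(1)$. Up to logarithmic factors, no task sustains overfitting on more images at the same depth. The cause is a set of conserved charges that turns one copy of $D_4$ into exponentially many. We also prove an exponential separation at constant margin, an exact result on shortcuts that holds already on eight qubits, and a zero gap under arbitrary hardware noise once the input is randomized. In contrast, for every data set and finite group $G$, twirling an unrestricted measurement lowers its Rademacher complexity by at most a factor $\sqrt{3|G|}$.
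\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum neural network (QNN) classifies an input by encoding it in a state, applying a trainable circuit and measuring an observable. How many labeled examples it needs depends on the functions that the circuit and the observable make available. When the label is unchanged by a group of transformations, these functions can be restricted to invariant ones, either through equivariant gates and readouts or by averaging the output over the group \cite{larocca,meyer,nguyen}.

D'Ambruoso \emph{et al.}\ \cite{source} recently isolated the effect of this restriction for the symmetry group $D_4$ of a square image. Adapting a circuit of Ref.~\cite{chang}, they built four eight-qubit models with the same layout, the same parameter sharing and conjugate dynamical Lie algebras. In their simulations the two invariant models had generalization gaps two to five times smaller than the non-equivariant circuit, ignored orientation-dependent shortcuts \cite{geirhos}, and kept their advantage under moderate noise. The evidence is numerical. It leaves open whether the advantage can be proved and how large it can become.

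Existing quantum theory does not answer these questions. Bounds based on the number of trainable gates \cite{caro}, whose worst-case tightness has recently been reported \cite{senge}, are the same for the four models. Bounds adapted to a symmetry \cite{schatzki,pacbayes} limit the gap of an equivariant model from above, and do not show that a matched model fails. The separations of Ref.~\cite{qsq} compare quantum with classical learners.

In classical learning, invariance gives a strict benefit in linear regression \cite{elesedy}. For kernel methods a fixed finite group $G$ effectively multiplies the number of samples by $|G|$ \cite{bietti,tahmasebi}, and this factor is the usual benchmark in experiments \cite{adly}. Gains that grow with the dimension are known for growing groups \cite{mei} and between convolutional and fully connected networks \cite{li}. Closest to our result, Shao, Montasser and Blum \cite{shao} obtain arbitrarily large gains from a group of order two, for hypothesis classes constructed for that purpose. We know of no such separation between QNNs with matched circuits.

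Here we prove one for the models of Ref.~\cite{source}. We keep their encoding, layer, parameter sharing and readouts, and allow $n=4k+4$ qubits, so that $k=1$ gives exactly their models. With $M=2^k-1$, we establish five results.

\begin{enumerate}
\item \emph{Two images against exponentially many.} On one task, both invariant models are perfect after training on two images. Both non-invariant models overfit, and stay near chance level, with up to $M/(400\ln M)$ images (Sec.~\ref{sec:c1}).
\item \emph{The gain does not require small margins.} On a second task, all the relevant outputs are of order one. Changing only the readout raises the number of images needed from two to $\Omega(M)$ (Sec.~\ref{sec:c2}).
\item \emph{Shortcut learning is forced by the loss.} With an orientation cue, every minimizer of a non-invariant model has accuracy exactly $1/2$ in random pose, and every minimizer of an invariant model has accuracy $1$. This holds at every depth and sample size, including on eight qubits (Sec.~\ref{sec:cues}).
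\item \emph{The gap stays zero under any noise.} A classical randomization of the input preserves the mechanism exactly (Sec.~\ref{sec:noise}).
\item \emph{Invariance alone gives only a constant.} For unrestricted measurements, on any data, twirling reduces the squared Rademacher complexity by at most $3|G|$, which is sharp up to the factor $3$ (Sec.~\ref{sec:ceiling}).
\end{enumerate}

Section~\ref{sec:background} fixes the notation, and Sec.~\ref{sec:models} defines the models and identifies their conserved charges. The tasks are given in Sec.~\ref{sec:setup} and the theorems in Sec.~\ref{sec:results}. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss their scope. Two longer proofs are in the Appendices.

\section{Background}\label{sec:background}

\subsection{Classifiers and twirling}

An image is a real unit vector $x$, identified with its amplitude-encoded state. A circuit $U(\theta)$ and a readout $O$ with $\|O\|\le1$ define the output
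\begin{equation}
f_\theta(x)=\bra xA_\theta\ket x,\qquad A_\theta=U(\theta)^\dagger O\,U(\theta),
\end{equation}
where $A_\theta$ is the \emph{effective observable}. The predicted class is $1$ if $f_\theta(x)>0$, and $0$ otherwise. For a label $y\in\{0,1\}$ we write $\ty=2y-1$ and call $\ty f_\theta(x)$ the \emph{margin}.

Let $R$ be a unitary representation of a finite group $G$. The \emph{twirl} of an operator is
\begin{equation}
\PG(A)=\frac1{|G|}\sum_{g\in G}R(g)^\dagger A\,R(g).
\end{equation}
Replacing $A_\theta$ by $\PG(A_\theta)$ averages the output over all the poses of the image. A model with $A_\theta=\PG(A_\theta)$ is invariant.

\subsection{Rademacher complexity}

On inputs $x_1,\dots,x_N$, the empirical Rademacher complexity of a class $\mathcal F$ of functions is
\begin{equation}
\mathcal R(\mathcal F)=\E_\sigma\sup_{f\in\mathcal F}\frac1N\sum_{i=1}^N\sigma_if(x_i),
\end{equation}
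with independent uniform signs $\sigma_i$. It measures how well the class fits random labels and gives the standard bounds on the generalization gap \cite{ssbd}. It typically decays as $N^{-1/2}$, so a saving of a factor $|G|$ in data corresponds to a factor $\sqrt{|G|}$ in $\mathcal R$.

\section{Models}\label{sec:models}

\subsection{Encoding}

Let $n=4k+4$ with $k\ge1$. The row index of a pixel is stored in the qubits $j=0,\dots,n/2-1$, and its column index in the qubits $j'=j+n/2$. We call the two qubits $j,j'$ \emph{site} $j$. The group $G=D_4$ is generated by two reflections and the transposition. The reflections $R(t_x)$ and $R(t_y)$ apply $X$ to every row qubit and to every column qubit, respectively. The transposition $S$ swaps the two registers. The rotation by $90^\circ$ is $R(t_x)S$.

\subsection{Two circuits and four models}

The equivariant circuit $U$ and the non-equivariant circuit $V$ are built from the site operators
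\begin{equation}
\begin{array}{c|ccc}
 & H_j & K_j & Q_j\\ \hline
U & X_j+X_{j'} & Y_jY_{j'} & X_jX_{j'}\\
V & X_j+Y_{j'} & Y_jZ_{j'} & X_jY_{j'}
\end{array}
\end{equation}
In both cases $Q_j$ commutes with $H_j$ and $K_j$, and
\begin{equation}
K_j^2=1,\quad K_jH_j=-H_jK_j,\quad e^{-i\pi H_j/2}=-Q_j.
\label{eq:algebra}
\end{equation}
The block of Ref.~\cite{source} is
\begin{equation}
W_{jl}(\eta)=e^{-i\eta_3K_jK_l/2}\,e^{-i\eta_2H_l/2}\,e^{-i\eta_1H_j/2},
\end{equation}
and their layer is the case $(p,q)=(1,3)$ of
\begin{equation}
W_{02}(\beta)\,W_{q0}(\alpha)\,W_{p2}(\alpha)\,W_{2q}(\alpha)\,W_{0p}(\alpha),
\label{eq:layer}
\end{equation}
with $\alpha,\beta\in\mathbb R^3$. We split the sites other than $0$ and $2$ into $k$ pairs $(p_m,q_m)$, the first being $(1,3)$. Successive layers apply Eq.~\eqref{eq:layer} to the pairs $m=1,\dots,k$ in cyclic order. A circuit of $L$ layers has $6L$ angles.

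For every $n$, $U$ commutes with $D_4$, and $V$ is obtained from $U$ by a fixed change of basis of the column qubits. The two dynamical Lie algebras are therefore conjugate. The readouts are
\begin{equation}
O=\tfrac12(X_0+X_{0'}),\quad \Ons=\lambda_0(X_0+Z_0+Z_{0'}),
\end{equation}
with $\lambda_0=\sqrt2-1$, and both have norm one. The models, with names shortened from Ref.~\cite{source}, have the effective observables
\begin{equation}
\begin{aligned}
\text{\Equiv}&:\ U^\dagger OU, &\quad \text{\Twirled}&:\ \PG(V^\dagger OV),\\
\text{\NoSym}&:\ U^\dagger\Ons U, & \text{\NonEquiv}&:\ V^\dagger OV.
\end{aligned}
\end{equation}
Those in the first row are invariant. Each is the twirl of the one below it, up to a factor $\lambda_0$ for \NoSym, since $\PG(\Ons)=\lambda_0O$.

\subsection{Conserved charges multiply the symmetry}

The \emph{charges}
\begin{equation}
\Gamma_m=Q_{p_m}Q_{q_m},\qquad m=1,\dots,k,
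\end{equation}
commute with every gate of their circuit and with both readouts. For $s\in\{0,1\}^k$, let $\Hi_s$ be the subspace on which, for each pair $(p,q)=(p_m,q_m)$, the three commuting operators
\begin{equation}
X_pX_qX_{p'}X_{q'},\quad X_pX_qY_{p'}Y_{q'},\quad Y_pY_qX_{p'}X_{q'}
\label{eq:strings}
\end{equation}
all equal $(-1)^{s_m}$. We call these mutually orthogonal subspaces \emph{sectors}.

\begin{proposition}\label{prop:local}
Let $x=\sum_sx_s$ with $x_s\in\Hi_s$. For all four models and all angles,
\begin{equation}
f_\theta(x)=\sum_s\bra{x_s}A_\theta\ket{x_s}.
\label{eq:additive}
\end{equation}
The outputs of \Equiv\ and \Twirled\ are unchanged by $x\mapsto\sum_sR(g_s)x_s$, with an arbitrary $g_s\in D_4$ in each sector.
\end{proposition}

\begin{proof}
The first two operators in Eq.~\eqref{eq:strings} are the charges of $U$ and of $V$. An observable that commutes with either family of charges has no matrix elements between different sectors. This proves Eq.~\eqref{eq:additive} for all the models except \Twirled.

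The reflections commute with the three operators, while $S$ fixes the first and exchanges the other two. Hence $R(g)\Hi_s=\Hi_s$, and twirling creates no matrix elements between sectors. Finally, for an invariant $A_\theta$ each term of Eq.~\eqref{eq:additive} is invariant separately.
\end{proof}

On these images, imposing a group of order $8$ thus imposes a group of order $8^{M+1}$. We need one more property of \Equiv. With $Q_0=X_0X_{0'}$ we have $O=O(1+Q_0)/2$, and $Q_0$ commutes with $U$. Therefore
\begin{equation}
U^\dagger OU\,z=0\qquad\text{whenever}\quad X_0X_{0'}z=-z.
\label{eq:dark}
\end{equation}

\section{Setup}\label{sec:setup}

\subsection{Tasks}

As in classical models of memorization \cite{sagawa,shen}, our images combine a signal with many features that are independent of the label. On the paired qubits of one register, define
\begin{equation}
\ket{B_s}=\bigotimes_{m=1}^k\frac{\ket{01}+(-1)^{s_m}\ket{10}}{\sqrt2}.
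\end{equation}
On pair $m$, both $XX$ and $YY$ have eigenvalue $(-1)^{s_m}$. Writing $\ket\pm$ for the eigenstates of $X$, set
\begin{equation}
\begin{aligned}
u_y&=\ket{\ty,\ty}_{00'}\ket{+,+}_{22'}\ket{B_0}_{\rm r}\ket{B_0}_{\rm c},\\
z_s^+&=\ket{+,-}_{00'}\ket{+,+}_{22'}\ket{B_0}_{\rm r}\ket{B_s}_{\rm c},
\end{aligned}
\end{equation}
and $z_s^-=Sz_s^+$, for each of the $M$ strings $s\neq0$. These vectors are real, with $u_y\in\Hi_0$ and $z_s^\pm\in\Hi_s$.

As images, they all occupy the same subgrid of pixels. There $u_1$ is uniform, $u_0$ changes sign between quadrants, $z_s^+$ is a pattern of vertical stripes, and $z_s^-$ is the same pattern laid horizontally. Every $g\in D_4$ maps $u_y$ to $\pm u_y$. Four elements map $z_s^\xi$ to $\pm z_s^\xi$. The other four, including the rotation by $90^\circ$, map it to $\pm z_s^{-\xi}$.

In the \emph{plaid task}, with signal weight $0<\gamma<1$, an image of class $y$ is
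\begin{equation}
x=\sqrt\gamma\,R(g_0)u_y+\sqrt{\frac{1-\gamma}M}\sum_{s\ne0}R(g_s)z_s^+,
\label{eq:plaid}
\end{equation}
with independent uniform $g_s\in D_4$. The orientations $\xi_s=\pm1$ of the $M$ patterns are then independent and uniform. In the \emph{single-pattern task},
\begin{equation}
x=R(g)\Bigl(\sqrt{1/3}\;u_y+\sqrt{2/3}\;z_s^+\Bigr),
\label{eq:single}
\end{equation}
with $g\in D_4$ and $s\ne0$ independent and uniform. In both tasks the image determines the label, and the distribution of each class is $D_4$-invariant.

Adding $\pi$ to the last angle $\beta_3$ reverses the sign of every model, because $K_0$ anticommutes with the readouts. The results therefore also hold with the two labels exchanged, and no fixed choice of angles solves both versions.

\subsection{Training and evaluation}

A training set has an even number $N\ge2$ of independent images, half from each class. The test accuracy is the probability of classifying a new image correctly, with equally likely classes. The generalization gap is the training accuracy minus the test accuracy. The loss and the mean margin are
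\begin{equation}
\mathcal L(\theta)=\frac1N\sum_i\ell\bigl(\ty_if_\theta(x_i)\bigr),\quad
\mu(\theta)=\frac1N\sum_i\ty_if_\theta(x_i).
\end{equation}
Here $\ell:\mathbb R\to\mathbb R$ is any strictly convex, strictly decreasing function. An example is the logistic loss $\ell(t)=\ln(1+e^{-\tau t})$, used with $\tau=20$ in Ref.~\cite{source}. A \emph{minimizer} is a global minimizer of $\mathcal L$, which exists because $\mathcal L$ is continuous and periodic. Jensen's inequality gives $\mathcal L(\theta)\ge\ell(\mu(\theta))$, so that for any reference angles $\theta^*$,
\begin{equation}
\mathcal L(\theta)\le\mathcal L(\theta^*)\ \Longrightarrow\ \mu(\theta)\ge\min_i\ty_if_{\theta^*}(x_i).
\label{eq:jensen}
\end{equation}

\section{Results}\label{sec:results}

For a given model and angles, define $a_y$, $b_s$ and $c_s$ by
\begin{equation}
a_y=\bra{u_y}A_\theta\ket{u_y},\qquad b_s+\xi c_s=\bra{z_s^\xi}A_\theta\ket{z_s^\xi}.
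\end{equation}
Then $|a_y|\le1$ and $|b_s|+|c_s|\le1$. By Proposition~\ref{prop:local}, the outputs on the two tasks are, respectively,
\begin{align}
f_\theta(x)&=\gamma a_y+\frac{1-\gamma}M\sum_{s\ne0}(b_s+\xi_sc_s),\label{eq:fplaid}\\
f_\theta(x)&=\tfrac13a_y+\tfrac23(b_s+\xi c_s).\label{eq:fsingle}
\end{align}
The invariant models have $c_s=0$. For \Equiv, Eq.~\eqref{eq:dark} also gives $b_s=0$. Since twirling does not change $b_s$, we have $b_s=0$ for \NoSym\ too.

The non-invariant models can instead tune each $c_s$ separately, despite their shared angles. From now on, $\lambda=1$ for \NonEquiv, $\lambda=\lambda_0$ for \NoSym, and
\begin{equation}
L_0=6k\,2^k=O(M\log M).
\end{equation}

\begin{lemma}\label{lem:switch}
Let $L\ge L_0$. For any numbers $\kappa_s\in[0,1]$, each non-invariant model has angles for which
\begin{equation}
a_y=\lambda\ty,\qquad b_s=0,\qquad c_s=\lambda\kappa_s\quad(s\ne0).
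\end{equation}
For \NoSym\ this holds for any $\kappa_s\in[-1,1]$.
\end{lemma}

The proof is an explicit construction, given in Appendix~\ref{app:switch}.

\subsection{Comparison 1: invariant against non-invariant models}\label{sec:c1}

The next lemma shows that a training margin well above what the signal can supply forces a low test accuracy. For a training set of plaid images with orientations $\xi_{is}$, let
\begin{equation}
\chi_s=\frac1N\sum_i\ty_i\xi_{is},\qquad \nu^2=\frac1M\sum_{s\ne0}\chi_s^2.
\end{equation}

\begin{lemma}\label{lem:trade}
Fix any balanced set of plaid images. If an output of the form~\eqref{eq:fplaid} has mean margin $\mu>\gamma$ on this set, its test accuracy on the plaid task is at most
\begin{equation}
\frac12+\frac{\nu}{\mu-\gamma}\Bigl(0.4\,\gamma\sqrt M+\frac{0.57}{\sqrt M}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=t_y+\zeta$, where $\zeta=\sum_sw_s\xi_s$ and $w_s=(1-\gamma)c_s/M$. Then $|w_s|\le1/M$ and $|t_1-t_0|\le2\gamma$. By balance and the Cauchy--Schwarz inequality,
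\begin{equation}
\mu=\frac{t_1-t_0}2+\sum_sw_s\chi_s\le\gamma+\|w\|_2\,\nu\sqrt M.
\label{eq:wnorm}
\end{equation}
In particular $w\ne0$. On a test image, $\zeta$ has the same distribution in both classes, so the accuracy is
\begin{equation}
\tfrac12+\tfrac12\bigl[\Pr(\zeta\le-t_0)-\Pr(\zeta\le-t_1)\bigr].
\end{equation}
By the Berry--Esseen theorem for independent summands \cite{tyurin}, the distribution function of $\zeta/\|w\|_2$ differs from the standard normal one by at most
\[
0.57\,\frac{\sum_s|w_s|^3}{\|w\|_2^3}\le\frac{0.57}{M\|w\|_2}.
\]
The normal density is at most $0.4$. The accuracy is therefore at most $\frac12+(0.4\gamma+0.57/M)/\|w\|_2$, and Eq.~\eqref{eq:wnorm} bounds $\|w\|_2$ from below.
\end{proof}

\begin{theorem}\label{thm:main}
Consider the plaid task with $k\ge2$ and $L\ge L_0$.
\begin{enumerate}
\item[(a)] Each of the four models has angles with test accuracy $1$.
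\item[(b)] For every even $N\ge2$, \Equiv\ and \Twirled\ have zero generalization gap for all angles, and every minimizer has test accuracy $1$. This part holds for every $L\ge1$.
\item[(c)] Let $N\le M/(400\ln M)$. With probability at least $1-3/M$ over the training set, the following holds for both \NonEquiv\ and \NoSym. There are angles $\theta^*$ with training accuracy $1$ such that every $\theta$ with $\mathcal L(\theta)\le\mathcal L(\theta^*)$ has test accuracy at most
\begin{equation}
\frac12+12\gamma\sqrt M+\frac{17}{\sqrt M}.
\label{eq:chance}
\end{equation}
This includes $\theta^*$ itself and every minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) At $\theta=0$ the invariant models have $A_\theta=O$, so $f=\gamma\ty$. For the other two, Lemma~\ref{lem:switch} with $\kappa_s=0$ gives $f=\lambda\gamma\ty$.

(b) Since $c_s=0$, the output depends only on the label. Training and test accuracy are then the same average over the two classes. Moreover $\mu=\gamma(a_1-a_0)/2\le\gamma$, so $\mathcal L\ge\ell(\mu)\ge\ell(\gamma)$, with equality at $\theta=0$. By strict convexity and monotonicity, equality forces the margins of both classes to equal $\gamma$.

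(c) Let $\theta^*$ be given by Lemma~\ref{lem:switch}, with $\kappa_s=1$ if $\chi_s>0$ and $\kappa_s=0$ otherwise. The margin of image $i$ is
\[
\lambda\bigl[\gamma+(1-\gamma)h_i\bigr],\qquad h_i=\frac1M\sum_s\kappa_s\ty_i\xi_{is}.
\]
The signs $\ty_i\xi_{is}$ are independent and uniform. Khintchine's inequality with its optimal constant \cite{szarek} gives $\E|\chi_s|\ge1/\sqrt{2N}$. By symmetry among the images,
\[
\E[\kappa_s\ty_i\xi_{is}]=\E[\kappa_s\chi_s]=\tfrac12\E|\chi_s|\ge\frac{0.35}{\sqrt N}.
\]
For fixed $i$, the $M$ terms of $h_i$ are independent and lie in $[-1,1]$. Hoeffding's inequality and a union bound give
\[
\Pr\Bigl(\min_ih_i<\frac1{4\sqrt N}\Bigr)\le Ne^{-M/(200N)}\le\frac N{M^2}\le\frac1M.
\]
Outside this event, since $\lambda>0.4$, every margin of $\theta^*$ is at least $1/(10\sqrt N)$.

Next, the variables $N\chi_s^2$ are independent, with mean $1$ and variance $2(N-1)/N$. By Chebyshev's inequality, $\nu^2\le2/N$ except with probability at most $2/M$.

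Suppose that neither exceptional event occurs. We may assume $\gamma\le1/\sqrt M$, since otherwise the bound~\eqref{eq:chance} exceeds $1$. The condition $2\le N\le M/(400\ln M)$ implies $\ln M>4$, and hence $\gamma\le1/(40\sqrt N)$. If $\mathcal L(\theta)\le\mathcal L(\theta^*)$, Eq.~\eqref{eq:jensen} gives
\begin{equation}
\mu(\theta)-\gamma\ge\frac3{40\sqrt N}>\frac1{20\sqrt N}.
\label{eq:slack}
\end{equation}
Thus $\nu/(\mu-\gamma)\le20\sqrt2$, and Lemma~\ref{lem:trade} yields the bound~\eqref{eq:chance}.
\end{proof}

With $\gamma=1/M$, the bound is $\frac12+29/\sqrt M$. The invariant models thus succeed with two images, while the non-invariant ones remain near chance level with $\Omega(2^{n/4}/n)$. The gap at $\theta^*$ is at least $\frac12-29/\sqrt M$.

For the logistic loss with $\tau\ge10\sqrt N\ln(2N)$, every minimizer has this gap too. Indeed $N\mathcal L(\theta^*)\le1/2<\ell(0)$, so a minimizer cannot misclassify any training image.

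\paragraph{Optimality.} The range of $N$ in Theorem~\ref{thm:main} is nearly the largest possible, in two senses. On the plaid task, Eq.~\eqref{eq:fplaid} is affine in $(\ty,\xi)$. The classifiers therefore have VC dimension at most $M+2$ at any depth, and the expected gap is $O(\sqrt{M/N})$ \cite{ssbd}.

On an arbitrary task, the output is a polynomial of degree $O(L)$ in the image and in the sines and cosines of the $6L$ angles. The VC dimension is then $O(L\log L)$ \cite{goldberg}. At depth $L_0$, no task can sustain a constant gap beyond $N=O(M\log^2M)$.

\subsection{Comparison 2: one circuit, two readouts, constant margin}\label{sec:c2}

The outputs in Theorem~\ref{thm:main} are small, and resolving them takes a number of shots polynomial in $M$. On the single-pattern task a constant number suffices.

\begin{theorem}\label{thm:margin}
Consider the single-pattern task with $k\ge2$, $L\ge L_0$ and $2\le N\le M$.
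\begin{enumerate}
\item[(a)] \Equiv\ has zero gap for all angles, and every minimizer has margin $1/3$ on every image of the task.
\item[(b)] For every training set, \NoSym\ and \NonEquiv\ have angles with training accuracy $1$, test accuracy at most $\frac12+\frac N{2M}$, and $|f|\ge\lambda/3$ on every image of the task.
\item[(c)] For \NoSym, even the best minimizer has expected test error at least $N/(2eM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $f=a_y/3$, and the loss is minimal exactly when $a_y=\ty$, as happens at $\theta=0$.

(b) In Lemma~\ref{lem:switch}, take $\kappa_s=0$ for the patterns in the training set and $\kappa_s=1$ for the others. The output is $\lambda\ty/3$ on the former. On the latter, of which there are at least $M-N$, it is $\lambda(\ty+2\xi)/3$ and has the wrong sign with probability $1/2$.

(c) The vectors $u_y$ and $z_s^\xi$ are eigenvectors of $X_0X_{0'}$, which commutes with $U$ and anticommutes with $Z_0$ and $Z_{0'}$. Only the term $\lambda X_0$ of the readout contributes, so $|a_y|,|c_s|\le\lambda$ for all angles.

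Suppose that pattern $s$ occurs in exactly one training image $i$, and that $c_s\ne\lambda\ty_i\xi_i$. By Lemma~\ref{lem:switch} we can set $c_s=\lambda\ty_i\xi_i$ and $a_y=\lambda\ty$, leaving the other coefficients unchanged. This strictly increases one margin and decreases none. Every minimizer therefore has $|c_s|=\lambda$ for each such $s$.

By Eq.~\eqref{eq:fsingle}, the prediction on that pattern depends only on its orientation, which contributes $1/(2M)$ to the test error. The expected number of patterns seen exactly once is $N(1-1/M)^{N-1}\ge N/e$.
\end{proof}

For large $M$ and $N=M-1$, the error in (c) exceeds $0.18$. The circuit is the same as in (a), where two images give zero error.

\subsection{Shortcuts}\label{sec:cues}

We now put a cue in the plaid task: in every training image we set $\xi_s=\ty$ for all $s$. The stripes are then vertical in class $1$ and horizontal in class $0$. Like the watermarks of Ref.~\cite{source}, the two cues are related by a rotation of $90^\circ$.

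\begin{theorem}\label{thm:cues}
Let $k\ge1$, $L\ge1$ and $\gamma\le1/5$, and train on any even number of cued images.
\begin{enumerate}
\item[(a)] Every minimizer of \Equiv\ or \Twirled\ has accuracy $1$ for all orientations of the stripes, and also when the stripes are erased.
\item[(b)] Every minimizer of \NonEquiv\ or \NoSym\ has accuracy $1$ on cued images, $0$ on cued images rotated by $90^\circ$, and $1/2$ on cued images in a uniformly random pose.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The loss is the same function of $\theta$ as without the cue, so the proof of Theorem~\ref{thm:main}(b) applies. It also gives $a_1-a_0=2$, hence $f(u_y)=a_y=\ty$.

(b) Let $b$ and $c$ be the averages of $b_s$ and $c_s$, so that $|b|+|c|\le1$. If all the stripes have orientation $\xi$, then
\[
f=\gamma a_y+(1-\gamma)b+(1-\gamma)c\,\xi,
\]
and on the training set $\mu\le\gamma+(1-\gamma)c$.

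For \NoSym, $\theta=0$ has all margins equal to $\lambda_0$. By Eq.~\eqref{eq:jensen}, a minimizer has $(1-\gamma)c\ge\lambda_0-\gamma>\gamma$, and we know that $b=0$.

For \NonEquiv, the single gate $e^{-i\pi H_0/2}$ gives $A_\theta=(X_0-X_{0'})/2$ and margins $1-\gamma$. A minimizer thus has $(1-\gamma)c\ge1-2\gamma>2\gamma$, and $(1-\gamma)|b|\le(1-\gamma)(1-c)\le\gamma$.

In both cases the sign of $f$ is $\xi$, whatever the label. The rotation reverses $\xi$, and a random pose reverses it with probability $1/2$.
\end{proof}

Theorem~\ref{thm:cues} covers the models, loss and sizes of the main setting of Ref.~\cite{source}: $n=8$, $L=4$ and $N=40$.

\paragraph{Faint cues.} For $L\ge L_0$, the cue need only occupy a fraction $\delta$ of the patterns. Taking $\kappa_s=1$ on these and $\kappa_s=0$ elsewhere gives margins of at least $\lambda\delta$. Let $\gamma=1/M<\lambda\delta$. By Eq.~\eqref{eq:jensen} and Lemma~\ref{lem:trade} with $\nu\le1$, every minimizer of a non-invariant model has accuracy at most
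\[
\frac12+\frac1{(\lambda\delta-\gamma)\sqrt M}
\]
on uncued images. The excess over $1/2$ vanishes whenever $\delta\sqrt M\to\infty$, however large $N$ is.

\paragraph{Arbitrary images.} Equation~\eqref{eq:dark} gives a guarantee on every data set. The operator $X_0X_{0'}$ shifts an image cyclically by half its size along both axes. If a cue $z$ changes sign under this shift, adding it to any image $x$ and renormalizing multiplies the output of \Equiv\ by $\|x+z\|^{-2}$. Adding or removing such a cue never changes a prediction. These cues form a subspace of half the dimension of the image space. It contains cues that $D_4$ does not move, such as $z_1^++z_1^-$ for $n=8$.

\subsection{Hardware noise}\label{sec:noise}

Let the device implement an arbitrary channel and an imperfect readout, with effective observable $\tilde A_\theta$ of norm at most one. The noise may be non-unital, correlated and different on every qubit. We assume only that it does not depend on the input. Its strength is
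\begin{equation}
\epsilon=\sup_\theta\|\tilde A_\theta-A_\theta\|,
\end{equation}
where $A_\theta$ is the ideal observable before any twirl.

Such noise breaks both the invariance and the conservation of the charges. We restore them by a randomization in the spirit of Ref.~\cite{wallman}. For $v\in\{0,1\}^k$ let $\Gamma^v=\prod_m\Gamma_m^{v_m}$. Before each shot, replace $x$ by $\Gamma^vR(g)x$ for the invariant models, and by $\Gamma^vx$ for the others, with uniformly random $v$ and $g$.

These maps are signed permutations of the pixels, so they are applied classically and add no gates. Each shot still returns a number in $[-1,1]$. Without noise, the expected outputs are those of the four models.

\begin{theorem}\label{thm:noise}
With this randomization, the following holds on the plaid task.
\begin{enumerate}
\item[(a)] For any noise and all angles, the outputs of \Equiv\ and \Twirled\ depend only on the label. The gap is zero and the orientation cue has no effect. Whenever the outputs on two training images of opposite classes differ, a threshold at their midpoint separates the classes perfectly. They differ at $\theta=0$ if $\epsilon<1$.
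\item[(b)] If $\epsilon\le1/(40\sqrt N)$, Theorem~\ref{thm:main}(c) holds for the noisy \NonEquiv\ and \NoSym.
\end{enumerate}
\end{theorem}

\begin{proof}
The observable $\hat A_\theta=\E_v\,\Gamma^v\tilde A_\theta\Gamma^v$ commutes with the charges, has norm at most one and is within $\epsilon$ of $A_\theta$. The randomized models measure $\PG(\hat A_\theta)$ or $\hat A_\theta$. The proof of Proposition~\ref{prop:local} therefore applies, and Eq.~\eqref{eq:fplaid} holds, with $c_s=0$ in case (a). At $\theta=0$ the two outputs differ by $\gamma(a_1-a_0)\ge2\gamma(1-\epsilon)$.

In case (b), the margins of $\theta^*$ decrease by at most $\epsilon$. They remain positive, and the argument of Eq.~\eqref{eq:slack} still gives $\mu-\gamma\ge1/(20\sqrt N)$. Lemma~\ref{lem:trade} applies as before.
\end{proof}

\subsection{Unrestricted measurements}\label{sec:ceiling}

We finally ask how much invariance achieves without any circuit structure. For input states $\rho_1,\dots,\rho_N$, let $\mathcal R_{\rm all}$ be the Rademacher complexity of the functions $\rho\mapsto\tr[A\rho]$ over all Hermitian $A$ with $\|A\|\le1$. Let $\mathcal R_{\rm inv}$ be that of their twirls.

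\begin{theorem}\label{thm:ceiling}
For every finite group $G$, every finite-dimensional unitary representation, and all states $\rho_1,\dots,\rho_N$, pure or mixed,
\begin{equation}
\mathcal R_{\rm inv}\le\mathcal R_{\rm all}\le\sqrt{3|G|}\;\mathcal R_{\rm inv}.
\end{equation}
For every $G$, the ratio is at least $\sqrt{|G|}$ for some representation and states.
\end{theorem}

The proof is in Appendix~\ref{app:ceiling}. For $D_4$ the ratio is at most $\sqrt{24}$ on every data set.

The circuit $U$ exceeds this value exponentially. Take a balanced set of $N=M-1$ single-pattern images with distinct patterns. Choosing $\kappa_s=\sigma_i\xi_i$ in Lemma~\ref{lem:switch} for the pattern of image $i$ shows that \NoSym\ has $\mathcal R\ge2\lambda_0/3$. Its twirl has outputs that depend only on the label and are bounded by $\lambda_0/3$, so that $\mathcal R\le(\lambda_0/3)\sqrt{2/N}$. The ratio is at least $\sqrt{2(M-1)}$.

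\section{Discussion}\label{sec:discussion}

\paragraph{Why the gain exceeds the order of the group.} An invariant model effectively sees the eight poses of each training image, which is the explanation offered in Ref.~\cite{source}. Theorem~\ref{thm:ceiling} shows that this count limits the gain of an unrestricted measurement, up to a factor of three.

The circuits studied here also obey a superselection rule \cite{brs}, so their output is a sum over sectors. A sum of separate terms can be invariant only if each term is. One training image then stands for all $2^M$ choices of the orientations of its patterns. The non-invariant models have the same kind of charges, but they must learn for each sector separately that its orientation is irrelevant.

\paragraph{What the comparison controls.} The four models have the same number of angles and conjugate dynamical Lie algebras, and each contains a perfect classifier. The failures in Theorems~\ref{thm:main}(c), \ref{thm:margin}(c) and~\ref{thm:cues}(b) occur at every global minimum. They are therefore due neither to a lack of expressivity nor to poor optimization.

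\paragraph{Limitations.} The two tasks are constructed, and their images have signed pixel values. They show how large the benefit can be, and do not predict its size on natural images. Theorem~\ref{thm:main}(c) needs $n\ge56$ with our constants, and a weak signal. Theorem~\ref{thm:margin} removes the weak signal but makes no claim about \Twirled. An exponential separation needs exponential depth, as the VC bound of Sec.~\ref{sec:c1} shows. In terms of the depth, our separation is linear up to logarithms.

The lower bounds concern angles of low training loss. They do not describe the trajectory of a particular optimizer, or a learner that uses the symmetry through data augmentation. We claim no advantage over classical methods.

\section{Conclusion}\label{sec:conclusion}

We have proved that invariance under $D_4$ can prevent overfitting and shortcut learning in QNNs with matched circuits. It can reduce the number of training images from exponential in the number of qubits to two, and the zero gap can be preserved under arbitrary noise. For unrestricted measurements the gain in squared Rademacher complexity is at most three times the order of the group. The much larger gain found here comes from combining the symmetry with conserved charges. A natural next step is to design circuits whose charges separate the parts of real images that vary independently in pose.

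\appendix

\section{Tuning each sector separately}\label{app:switch}

Here we prove Lemma~\ref{lem:switch}. The first three steps use only Eq.~\eqref{eq:algebra} and the fact that $Q_j$ commutes with $H_j$ and $K_j$, so they apply to both circuits.

\paragraph{Elementary gates.} One layer~\eqref{eq:layer} implements $e^{-i\eta P/2}$, for any $\eta$, for each of the generators
\[
P=H_0,\ H_2,\ K_0K_2,\ H_p+H_q,\ (K_0+K_2)(K_p+K_q).
\]
For the first three, take $\alpha=0$ and one nonzero component of $\beta$. For the fourth, take $\alpha=(\eta,0,0)$ and $\beta=(-\eta,-\eta,0)$. For the fifth, take $\alpha=(0,0,\eta)$ and $\beta=0$. A layer with zero angles is the identity. Any elementary gate, on any pair, thus fits in $k$ consecutive layers.

\paragraph{A flip controlled by a charge.} For the pair $(p,q)=(p_m,q_m)$, define
\[
\begin{aligned}
T_1&=e^{-i\frac\pi4(K_0+K_2)(K_p+K_q)},\\
T_2&=e^{-i\frac\pi4(H_p+H_q)},\qquad F_m=T_1T_2T_1^\dagger T_2^\dagger.
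\end{aligned}
\]
By Eq.~\eqref{eq:algebra}, $T_2K_jT_2^\dagger=e^{-i\pi H_j/2}K_j=-Q_jK_j$ for $j=p,q$. All the operators $K$ and $Q$ commute, so
\[
F_m=\prod_{j=p,q}\exp\Bigl[-\frac{i\pi}4(1+Q_j)(K_0+K_2)K_j\Bigr].
\]
The factor $j$ equals $1$ where $Q_j=-1$. Where $Q_j=1$, it equals $(-iK_0K_j)(-iK_2K_j)=-K_0K_2$. Hence
\begin{equation}
F_m=\begin{cases}1&\text{where }\Gamma_m=1,\\-K_0K_2&\text{where }\Gamma_m=-1.\end{cases}
\end{equation}
The $F_m$ commute with each other and with the charges. They satisfy $F_m^2=1$, and $F_mH_hF_m=\Gamma_mH_h$ for $h\in\{0,2\}$.

\paragraph{One angle per sector.} We follow the construction of uniformly controlled rotations \cite{mottonen}. Given arbitrary angles $\varphi_s$, expand them in Walsh functions as $\varphi_s=\sum_v\hat\varphi_v(-1)^{v\cdot s}$. With $F^v=\prod_mF_m^{v_m}$, let
\[
D_h=\prod_vF^ve^{-i\hat\varphi_vH_h/2}F^v=\exp\Bigl[-\frac i2\sum_v\hat\varphi_v\Gamma^vH_h\Bigr].
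\]
On $\Hi_s$, this acts as $e^{-i\varphi_sH_h/2}$.

Order the strings $v$ along a cyclic Gray code starting at $0$. Adjacent factors $F^vF^{v'}$ then reduce to a single $F_m$, and the final factor is also a single $F_m$. Thus $D_h$ consists of $2^k$ rotations and $2^k$ flips, that is, $5\cdot2^k$ elementary gates. Below we add at most two more, so $L_0=6k2^k$ layers suffice. We always take $\varphi_0=0$.

\paragraph{The model \NonEquiv.} Take $V=D_0$. On $\Hi_s$ the effective observable is
\[
\tfrac12\bigl(X_0+\cos\varphi_s\,X_{0'}+\sin\varphi_s\,Z_{0'}\bigr).
\]
Its expectation on $u_y$ is $\ty$. The vector $z_s^\xi$ has $X_0=\xi$ and $X_{0'}=-\xi$, so the expectation on it is $\xi\sin^2(\varphi_s/2)$. We choose $\sin^2(\varphi_s/2)=\kappa_s$.

\paragraph{The model \NoSym.} Take $U=T^\dagger D_2T$ with $T=e^{-i\pi K_0K_2/4}$. On $\Hi_s$ this acts as $e^{-i\varphi_sJ/2}$, where
\[
J=T^\dagger H_2T=iK_0K_2H_2,\qquad J^2=H_2^2.
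\]
Since $K_0=Y_0Y_{0'}$ anticommutes with $\Ons$, so does $J$. The effective observable on $\Hi_s$ is therefore $e^{i\varphi_sJ}\Ons$.

In $u_y$ and $z_s^\xi$, site $2$ is in the state $\ket{+,+}$, where $H_2=2$ and $\langle K_2\rangle=0$. In the expectation over this site the odd powers of $J$ vanish and $J^2=4$, which leaves $\cos(2\varphi_s)\Ons$. The expectation of $\Ons$ is $\lambda_0\ty$ on $u_y$ and $\lambda_0\xi$ on $z_s^\xi$. We choose $\cos(2\varphi_s)=\kappa_s$. \hfill$\square$

\section{The bound for unrestricted measurements}\label{app:ceiling}

Here we prove Theorem~\ref{thm:ceiling}. Noncommutative Khintchine inequalities were applied to the learning of measurements in Refs.~\cite{cheng,banchi}. We combine one with the quadratic form of the Bures metric \cite{braunstein} to compare two classes on the same data.

The inequality $\mathcal R_{\rm inv}\le\mathcal R_{\rm all}$ holds because the twirled class is contained in the full one. Put $\bar\rho_i=\PG(\rho_i)$. Since $\PG$ is self-adjoint, the duality between the operator norm and the trace norm gives
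\[
N\mathcal R_{\rm all}=\E\Bigl\|\sum_i\sigma_i\rho_i\Bigr\|_1,\quad
N\mathcal R_{\rm inv}=\E\Bigl\|\sum_i\sigma_i\bar\rho_i\Bigr\|_1.
\]

\paragraph{An invariant decomposition.} For a family $E=(E_i)$ of matrices, let $\col(E)=\tr(\sum_iE_i^\dagger E_i)^{1/2}$. This is the trace norm of the block column with entries $E_i$. It is therefore a norm, and it is unchanged when all the $E_i$ are conjugated by one unitary.

Haagerup and Musat \cite{hm} proved that any square complex matrices $C_i$ can be written as $C_i=E_i+E_i'$ with
\[
\col(E)+\col(E'^\dagger)\le\sqrt3\;\E\Bigl\|\sum_i\sigma_iC_i\Bigr\|_1.
\]
Apply this to $C_i=\bar\rho_i$ and set $\Lambda_i=\frac12\PG(E_i+E_i'^\dagger)$. The $\Lambda_i$ commute with the representation. Since $\bar\rho_i$ is Hermitian and invariant, and by the triangle inequality,
\begin{equation}
\bar\rho_i=\Lambda_i+\Lambda_i^\dagger,\qquad2\col(\Lambda)\le\sqrt3\,N\mathcal R_{\rm inv}.
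\label{eq:decomp}
\end{equation}

\paragraph{A quadratic form.} For $\varepsilon>0$, let $\omega=(\sum_i\Lambda_i^\dagger\Lambda_i)^{1/2}+\varepsilon\mathbb I$. It is positive definite and commutes with the representation. In its eigenbasis, with eigenvalues $\omega_j$, define for Hermitian $C$
\[
q(C)=\sum_{j,l}\frac{|C_{jl}|^2}{\omega_j+\omega_l}=\int_0^\infty\tr\bigl[Ce^{-t\omega}Ce^{-t\omega}\bigr]dt.
\]
We need three properties of $q$.

First, for Hermitian $A$ with $\|A\|\le1$, the Cauchy--Schwarz inequality gives
\[
(\tr AC)^2\le q(C)\sum_{j,l}|A_{jl}|^2(\omega_j+\omega_l)=2q(C)\tr[\omega A^2].
\]
Maximizing over $A$,
\begin{equation}
\|C\|_1^2\le2\,q(C)\tr\omega.
\label{eq:q1}
\end{equation}

Second, for any matrix $\Lambda$ the same inequality gives
\[
\frac{|\Lambda_{jl}+\overline{\Lambda_{lj}}|^2}{\omega_j+\omega_l}\le\frac{|\Lambda_{jl}|^2}{\omega_l}+\frac{|\Lambda_{lj}|^2}{\omega_j}.
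\]
Summing over $j,l$ and over the $\Lambda_i$,
\begin{equation}
\sum_iq(\bar\rho_i)\le2\sum_i\tr[\Lambda_i^\dagger\Lambda_i\,\omega^{-1}]\le2\tr\omega.
\label{eq:q2}
\end{equation}

Third, write $\rho^g=R(g)^\dagger\rho R(g)$ for a state $\rho$. Then
\[
q(\PG(\rho))=\frac1{|G|^2}\sum_{g,h}\int_0^\infty\tr\bigl[\rho^ge^{-t\omega}\rho^he^{-t\omega}\bigr]dt.
\]
Each integrand is the trace of a product of two positive operators, and so is nonnegative. Each of the $|G|$ integrals with $g=h$ equals $q(\rho)$, because $\omega$ is invariant. Hence
\begin{equation}
q(\rho_i)\le|G|\,q(\bar\rho_i).
\label{eq:q3}
\end{equation}

\paragraph{The upper bound.} Since $q$ is quadratic, $\E\,q(\sum_i\sigma_i\rho_i)=\sum_iq(\rho_i)$. Equations~\eqref{eq:q1}--\eqref{eq:q3} give
\[
(N\mathcal R_{\rm all})^2\le2\tr\omega\sum_iq(\rho_i)\le|G|\,(2\tr\omega)^2.
\]
As $\varepsilon\to0$, $\tr\omega\to\col(\Lambda)$, and Eq.~\eqref{eq:decomp} yields $\mathcal R_{\rm all}\le\sqrt{3|G|}\,\mathcal R_{\rm inv}$.

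\paragraph{Sharpness.} Take as inputs the $N=|G|$ basis states of the regular representation. They are orthogonal, so $\mathcal R_{\rm all}=1$. Their twirls coincide, so $\mathcal R_{\rm inv}=\E|\sum_i\sigma_i|/N\le1/\sqrt{|G|}$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{larocca} M. Larocca \emph{et al.}, Group-invariant quantum machine learning, PRX Quantum \textbf{3}, 030341 (2022).
\bibitem{meyer} J. J. Meyer \emph{et al.}, Exploiting symmetry in variational quantum machine learning, PRX Quantum \textbf{4}, 010328 (2023).
\bibitem{nguyen} Q. T. Nguyen \emph{et al.}, Theory for equivariant quantum neural networks, PRX Quantum \textbf{5}, 020328 (2024).
\bibitem{source} G. D'Ambruoso, G. Gramegna, D. Pomarico, G. Magnifico, and C. Lupo, Invariance can prevent overfitting and shortcut learning in Quantum Neural Networks, arXiv:2611.14368 (2026).
\bibitem{chang} S. Y. Chang, M. Grossi, B. Le Saux, and S. Vallecorsa, Approximately equivariant quantum neural network for $p4m$ group symmetries in images, IEEE QCE (2023).
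\bibitem{geirhos} R. Geirhos \emph{et al.}, Shortcut learning in deep neural networks, Nat. Mach. Intell. \textbf{2}, 665 (2020).
\bibitem{caro} M. C. Caro \emph{et al.}, Generalization in quantum machine learning from few training data, Nat. Commun. \textbf{13}, 4919 (2022).
\bibitem{senge} S. Senge, LAIF: Autoresearch for the rest of us, arXiv:2612.01141 (2026), Sec.~10.30.1.
\bibitem{schatzki} L. Schatzki, M. Larocca, Q. T. Nguyen, F. Sauvage, and M. Cerezo, Theoretical guarantees for permutation-equivariant quantum neural networks, npj Quantum Inf. \textbf{10}, 12 (2024).
\bibitem{pacbayes} P. Rodriguez-Grasa \emph{et al.}, A PAC-Bayesian approach to generalization for quantum models, arXiv:2603.22964 (2026).
\bibitem{qsq} T. Nguyen, M. Kieferov\'a, and A. Abbas, On quantum learning advantage under symmetries, arXiv:2602.02008 (2026).
\bibitem{elesedy} B. Elesedy and S. Zaidi, Provably strict generalisation benefit for equivariant models, ICML (2021).
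\bibitem{bietti} A. Bietti, L. Venturi, and J. Bruna, On the sample complexity of learning under geometric stability, NeurIPS (2021).
\bibitem{tahmasebi} B. Tahmasebi and S. Jegelka, The exact sample complexity gain from invariances for kernel regression, NeurIPS (2023).
\bibitem{adly} A. M. Adly, Measuring the symmetry--data exchange rate, arXiv:2606.01090 (2026).
\bibitem{mei} S. Mei, T. Misiakiewicz, and A. Montanari, Learning with invariances in random features and kernel models, COLT (2021).
\bibitem{li} Z. Li, Y. Zhang, and S. Arora, Why are convolutional nets more sample-efficient than fully-connected nets?, ICLR (2021).
\bibitem{shao} H. Shao, O. Montasser, and A. Blum, A theory of PAC learnability under transformation invariances, arXiv:2202.07552 (2022).
\bibitem{ssbd} S. Shalev-Shwartz and S. Ben-David, \emph{Understanding Machine Learning} (Cambridge University Press, 2014).
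\bibitem{sagawa} S. Sagawa, A. Raghunathan, P. W. Koh, and P. Liang, An investigation of why overparameterization exacerbates spurious correlations, ICML (2020).
\bibitem{shen} R. Shen, S. Bubeck, and S. Gunasekar, Data augmentation as feature manipulation, ICML (2022).
\bibitem{tyurin} I. Tyurin, New estimates of the convergence rate in the Lyapunov theorem, arXiv:0912.0726 (2009).
\bibitem{szarek} S. J. Szarek, On the best constants in the Khinchin inequality, Studia Math. \textbf{58}, 197 (1976).
\bibitem{goldberg} P. W. Goldberg and M. R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, Mach. Learn. \textbf{18}, 131 (1995).
\bibitem{wallman} J. J. Wallman and J. Emerson, Noise tailoring for scalable quantum computation via randomized compiling, Phys. Rev. A \textbf{94}, 052325 (2016).
\bibitem{brs} S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Reference frames, superselection rules, and quantum information, Rev. Mod. Phys. \textbf{79}, 555 (2007).
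\bibitem{mottonen} M. M\"ott\"onen, J. J. Vartiainen, V. Bergholm, and M. M. Salomaa, Quantum circuits for general multiqubit gates, Phys. Rev. Lett. \textbf{93}, 130502 (2004).
\bibitem{cheng} H.-C. Cheng, M.-H. Hsieh, and P.-C. Yeh, The learnability of unknown quantum measurements, arXiv:1501.00559 (2015).
\bibitem{banchi} L. Banchi, J. L. Pereira, S. T. Jose, and O. Simeone, Statistical complexity of quantum learning, arXiv:2309.11617 (2023).
\bibitem{braunstein} S. L. Braunstein and C. M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{hm} U. Haagerup and M. Musat, On the best constants in noncommutative Khintchine-type inequalities, J. Funct. Anal. \textbf{250}, 588 (2007).
\end{thebibliography}

\end{document}
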